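\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Contract}{\ensuremath{\textsc{Contract}}}
\newcommand{\Lift}{\ensuremath{\textsc{Lift}}}
\newcommand{\LiftTwice}{\ensuremath{\textsc{LiftTwice}}}

\title{Privately Learning Gaussians with One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

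\begin{abstract}
Kamath, Li, Singhal, and Ullman proved that a multivariate Gaussian can be learned in total variation distance, in polynomial time and under concentrated differential privacy, from very loose bounds on its parameters and with little overhead in the number of samples. We give a short proof of their theorem with the same sample complexity. It rests on one statement about fixed datasets: repeating the Gaussian mechanism yields matrices with $M \preceq S_t \preceq M + \frac12 S_{t-1}$, where $M$ is the empirical second-moment matrix. Applied to the points $(X_i,1)$, this recurrence estimates the mean and the covariance together. Applied beforehand to each coordinate, it gives the right dependence on the range of the mean. The proof needs no separate mean estimator, no analysis of eigenspaces, and only one concentration inequality.
\end{abstract}

\section{Introduction}

Fitting a Gaussian is one of the first things we do with multivariate data, and when each sample describes a person we would like the fit to be \emph{differentially private}~\cite{DMNS06}. The usual recipe is to discard the samples outside some region, and then add noise scaled to the size of that region. If all we know is that the mean has norm at most $R$ and that the covariance lies between $\id$ and $\kappa\id$, then the region must be huge, and the number of samples is polynomial in $R$ and $\kappa$. The remedy is to let each noisy estimate supply the region for the next one.

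\begin{quotation}
\noindent\emph{Example:} Let $M = \frac1n\sum_i y_i^2$ for real numbers $y_i$, none of which is much larger than $\sqrt M$, and suppose we know a crude bound $S \geq M$. We can release $M$ privately with noise much smaller than $S$. If we also add $S/4$, then the released value $S'$ satisfies $M \leq S' \leq M + S/2$. So $S'$ is again an upper bound, and repeating the step brings the bound down to $3M$ at a geometric rate.
\end{quotation}

Kamath, Li, Singhal, and Ullman~\cite{KLSU19} carried out a plan of this kind in high dimensions. They build a recursive preconditioner, use it to estimate the covariance, and then call the univariate estimator of Karwa and Vadhan~\cite{KV18} to estimate the mean. Biswas, Dong, Kamath, and Ullman~\cite{BDKU20} later gave two simpler iterative algorithms, one for each parameter.

In this work we show that the example already contains the whole argument:
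\begin{itemize}
\item Its inequality holds unchanged for matrices in the semidefinite order, and is all that we need to know about the iteration.
\item Mean estimation is a special case of it, even with the sharp dependence on $R$.
\end{itemize}

\subsection{Our Results}

\subsubsection{Privately Learning Gaussians}

We reprove the main theorem of~\cite{KLSU19}. It is stated for \emph{concentrated differential privacy (zCDP)}~\cite{DR16,BS16}, which we recall in Section~\ref{sec:prelim}. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in the dimension, in the inverses of the accuracy, privacy, and failure parameters, and in the \emph{logarithms} of the range parameters.

\begin{thm}[Gaussian Estimation {\cite[Theorem 1.1]{KLSU19}}]\label{thm:main}
For all $\alpha,\beta\in(0,1)$ and $\eps>0$, there is a polynomial time $\frac{\eps^2}{2}$-zCDP algorithm with the following guarantee. If $\|\mu\|\leq R$ and $\id\preceq\Sigma\preceq\kappa\id$, then from
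\[
n = \tilde O\left(\frac{d^2}{\alpha^2} + \frac{d^2}{\alpha\eps} + \frac{d^{3/2}\log^{1/2}\kappa + d^{1/2}\log^{1/2}R}{\eps}\right)
\]
samples of the $d$-dimensional Gaussian $\cN(\mu,\Sigma)$ it computes $\wh\mu,\wh\Sigma$ such that, with probability at least $1-\beta$, $\dtv(\cN(\mu,\Sigma),\cN(\wh\mu,\wh\Sigma))\leq\alpha$. For $\eps\leq1$ the algorithm is also $(\eps\sqrt{\log(1/\delta)},\delta)$-DP for every $\delta\in(0,1)$.\footnote{In~\cite{KLSU19} this sentence appears without a restriction on $\eps$, as shorthand for the conversion in Lemma~\ref{lem:dp}(3). That conversion applies to our algorithm for every $\eps$.}
\end{thm}

The only private mechanism in the proof is the following one, which makes no distributional assumption.

\begin{thm}[Second-Moment Estimation]\label{thm:intro-contract}
For all $K\geq 2$, $B,\rho>0$, and $\theta,\beta\in(0,1)$, there is a polynomial time $\rho$-zCDP algorithm on datasets $y_1,\dots,y_n\in\R^k$ of size
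\[
n=\tilde O\left(\frac{B\sqrt k}{\sqrt\rho}\Big(\log^{1/2}K+\frac1\theta\Big)\right)
\]
with the following guarantee. If $M=\frac1n\sum_i y_iy_i^\top$ satisfies $K^{-1}\id\preceq M\preceq K\id$, and $y_i^\top M^{-1}y_i\leq B$ for all $i$, then with probability at least $1-\beta$ the output $S$ satisfies $M\preceq S\preceq(1+\theta)M$.
\end{thm}

We prove Theorem~\ref{thm:intro-contract}, with explicit constants, in Section~\ref{sec:moment}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:gauss}. The results of~\cite{KLSU19} on product distributions and lower bounds are independent of Theorem~\ref{thm:main}, and we do not revisit them.

\subsubsection{Comparison to Earlier Proofs}

The simplest earlier proof of Theorem~\ref{thm:main} that we know goes through the \textsc{CoinPress} estimators of~\cite{BDKU20}. We claim no novelty for the update rule in our Algorithm~\ref{alg:contract}. It is essentially their covariance update, written in the original coordinates and without the term that pays for sampling error. Reserving a more accurate last round also follows~\cite{KLSU19,BDKU20}. Our contribution is the analysis, and the observation that this one rule suffices. Three parts of the earlier proofs shrink or disappear.
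\begin{enumerate}
\item \emph{The progress argument.} The proof in~\cite{KLSU19} thresholds the eigenvalues of a noisy covariance, and then controls the cross terms between two subspaces by a case analysis. \textsc{CoinPress} removes the threshold. It still rescales the data in each round and tracks the population covariance, and its progress is a dichotomy between directions where the current bound is loose and directions where it is tight. We track the empirical matrix in fixed coordinates. No sampling error enters the loop, and progress is the sum of a geometric series.
\item \emph{The mean estimator.} Both earlier proofs need a second algorithm with its own privacy and accuracy analysis: that of~\cite{KV18} in one case, and a recursion on balls in the other. We need none.
\item \emph{The reductions between the two parameters.} The earlier proofs subtract pairs of samples to remove the mean, and whiten by an approximate covariance before estimating the mean. We read both parameters off one matrix.
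\end{enumerate}
We use no lemma of~\cite{KLSU19,BDKU20,KV18}. Beyond the basic properties of zCDP and Pinsker's inequality, we cite only the textbook bound on the singular values of a Gaussian matrix.

\subsection{Techniques}

In this overview we ignore the logarithms that come from union bounds.

\medskip\noindent\textbf{Noise Shaped by the Previous Answer.}
Suppose we hold a matrix $S=LL^\top$ with $S \succeq M$. For Gaussian data the points $L^{-1}y_i$ have squared norm $O(d)$, so the Gaussian mechanism releases their second-moment matrix with spectral error about $d^{3/2}/(n\sqrt\rho)$. Call this error $\eta/2$, add $\frac\eta2\id$ to make the noise positive semidefinite, and return to the original coordinates. The result $S'$ satisfies
\[
M\preceq S'\preceq M+\eta S .
\]
The left inequality lets us repeat the step, and the right one is progress. A step costs $\rho\approx d^3/(n\eta)^2$. We take $O(\log\kappa)$ steps with $\eta=\frac12$ and one with $\eta\approx\alpha/\sqrt d$. The total cost is about $(d^3\log\kappa+d^4/\alpha^2)/n^2$, and setting this to $\eps^2$ gives two of the terms in Theorem~\ref{thm:main}.

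\medskip\noindent\textbf{Lifting the Mean into the Matrix.}
If $X\sim\cN(\mu,\Sigma)$, then the vector $(X,1)$ has second-moment matrix
\[
\begin{pmatrix}\Sigma+\mu\mu^\top&\mu\\ \mu^\top&1\end{pmatrix}.
\]
A multiplicative approximation of this matrix determines both $\mu$ and $\Sigma$ in the norms that control total variation distance.

\medskip\noindent\textbf{Using the Algorithm Twice.}
The condition number of the lifted matrix depends on $R$, so the argument so far needs $d^{3/2}\log^{1/2}(\kappa R)/\eps$ samples. This has an extra factor of $d$ in the term involving $R$. In dimension one, however, nothing is lost. So we first run the algorithm on each coordinate with a $1/d$ share of the privacy budget, which needs only $d^{1/2}\log^{1/2}(\kappa R)/\eps$ samples. After recentering, $R$ is replaced by $\sqrt{d\kappa}$, and we run the algorithm once more.

\subsection{Additional Related Work}

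\emph{Private Gaussian Estimation.} Under approximate differential privacy, the dependence on $R$ and $\kappa$ can be removed~\cite{KMS+22,AL22,BHS23}, but the resulting algorithms are not zCDP. Under pure differential privacy there are efficient algorithms based on sum-of-squares programs~\cite{AKT+23,HKMN23}, whose sample complexity is linear in $\log\kappa$ and $\log R$. Neither line of work implies Theorem~\ref{thm:main}. Zampetakis and Zhou~\cite{ZZ25} adapt the \textsc{CoinPress} iterations to truncated data.

\medskip\noindent\emph{Second Moments of Fixed Datasets.} Adding Gaussian noise to a second-moment matrix is the method of Dwork, Talwar, Thakurta, and Zhang~\cite{DTTZ14}. Bounded leverage $y_i^\top M^{-1}y_i$ is used as a deterministic condition for accuracy by Brown, Hopkins, and Smith~\cite{BHS23}. Mahpud and Sheffet~\cite{MS25} obtain multiplicative approximations under zCDP for subsamplable datasets, using the thresholding recursion of~\cite{KLSU19}. Outside privacy, approaching $M$ through approximations of $M+2^{-t}K\id$ is a familiar device in spectral sparsification~\cite{LMP13,KLM+14}.

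\medskip\noindent\emph{Lifting and Recentering.} Encoding a mean and a covariance in one matrix of the next dimension is classical~\cite{CO90,KT91}, and the map $x\mapsto(x,1)$ has been used to compute affine spans privately~\cite{KMM+24}. Locating the mean one coordinate at a time appears in~\cite{KLSU19}, and as a preprocessing step in~\cite{HLY21}. Those works use a dedicated univariate estimator for this purpose.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The semidefinite order $\preceq$ is preserved by every map $A\mapsto LAL^\top$, and is reversed by inverting positive definite matrices. Running time counts operations on real numbers and draws of standard Gaussians. We assume $\kappa\geq2$ and $R\geq1$. Raising them to these values adds only $\tilde O(d^{3/2}/\eps)$ to the bound in Theorem~\ref{thm:main}, which its second term absorbs.

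Two datasets of the same public size $n$ are \emph{neighbors} if they differ in at most one point.

\begin{defn}[DP~\cite{DMNS06} and zCDP~\cite{BS16}]
A randomized algorithm $\cA$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cA(X)\in E]\leq e^\eps\Pr[\cA(X')\in E]+\delta$ for all neighbors $X,X'$ and all events $E$. It is \emph{$\rho$-zCDP} if, for all neighbors and all $\lambda>1$, the R\'enyi divergence of order $\lambda$ between $\cA(X)$ and $\cA(X')$ is at most $\rho\lambda$.
\end{defn}

\begin{lem}[Properties of zCDP~\cite{BS16}]\label{lem:dp}\leavevmode
\begin{enumerate}
\item Post-processing preserves $\rho$-zCDP. An adaptive composition of algorithms that are $\rho_1,\dots,\rho_T$-zCDP is $(\sum_t\rho_t)$-zCDP.
\item If a vector-valued function $f$ satisfies $\|f(X)-f(X')\|\leq\Delta$ for all neighbors, then the Gaussian mechanism $f(X)+\cN(0,\sigma^2\id)$ is $\frac{\Delta^2}{2\sigma^2}$-zCDP.
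\item A $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP for every $\delta\in(0,1)$.
\end{enumerate}
\end{lem}

\noindent\textbf{From Parameters to Distributions.}
We say that $(\wh\mu,\wh\Sigma)$ is \emph{$\gamma$-accurate} for $\cN(\mu,\Sigma)$ if $\|u\|\leq\gamma$ and $\|V-\id\|\leq\gamma$, where
\begin{equation}\label{eq:uV}
u=\Sigma^{-1/2}(\wh\mu-\mu)\qquad\text{and}\qquad V=\Sigma^{-1/2}\wh\Sigma\,\Sigma^{-1/2}.
\end{equation}

\begin{lem}\label{lem:tv}
If $(\wh\mu,\wh\Sigma)$ is $\gamma$-accurate and $\gamma\leq\frac12$, then $\dtv(\cN(\mu,\Sigma),\cN(\wh\mu,\wh\Sigma))\leq\gamma\sqrt d$.
\end{lem}
\begin{proof}
An affine change of variables turns the two distributions into $\cN(0,\id)$ and $\cN(u,V)$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $V$. Since $\lambda-1-\log\lambda\leq(\lambda-1)^2$ for $\lambda\geq\frac12$,
\[
\mathrm{KL}\big(\cN(u,V)\,\|\,\cN(0,\id)\big)=\tfrac12\|u\|^2+\tfrac12\sum_j(\lambda_j-1-\log\lambda_j)\leq d\gamma^2 .
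\]
Now apply Pinsker's inequality, $\dtv\leq\sqrt{\mathrm{KL}/2}$.
\end{proof}

\section{Private Second-Moment Estimation}\label{sec:moment}

In this section the points $y_1,\dots,y_n\in\R^k$ are fixed, and our goal is a multiplicative approximation of $M=\frac1n\sum_i y_iy_i^\top$.

\subsection{A Concentration Inequality}

The following is the only tail bound in the paper.

\begin{fact}[{\cite[Theorem II.13]{DS01}}, see also {\cite[Corollary 5.35]{Ver12}}]\label{fact:sv}
Let $G$ be a $p\times q$ matrix of independent $\cN(0,1)$ entries, where $p\geq q$, and let $s\geq0$. With probability at least $1-2e^{-s^2/2}$, all $q$ singular values of $G$ are within $\sqrt q+s$ of $\sqrt p$.
\end{fact}

\subsection{A Private Contraction}

Algorithm~\ref{alg:contract} chooses its noise according to the accuracy that we want, and its privacy parameter is then determined by $n$. The next theorem is the explicit form of Theorem~\ref{thm:intro-contract}.

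\begin{algorithm}[ht]
\caption{Private Second-Moment Estimator $\Contract_{\theta,\beta,K,B}(y)$}\label{alg:contract}
\KwIn{Points $y_1,\dots,y_n\in\R^k$. Parameters $\theta,\beta\in(0,1)$, $K\geq2$, $B>0$.}
\KwOut{A positive definite $k\times k$ matrix.}\medskip
Let $T\gets1+\lceil2\log_2K\rceil$, \ $h\gets2\sqrt k+\sqrt{2\log(2T/\beta)}$, \ and $S_0\gets K\id$\;
Let $\eta_t\gets\frac12$ for $t<T$, and $\eta_T\gets\frac\theta3$\;
\For{$t=1,\dots,T$}{
Compute the Cholesky factorization $S_{t-1}=LL^\top$, and let $J\gets\{i: y_i^\top S_{t-1}^{-1}y_i\leq B\}$\;
Draw a $k\times k$ matrix $G_t$ of independent $\cN(0,1)$ entries, and let
\[
W_t\gets\frac{\eta_t}{2}\Big(\id+\frac{G_t+G_t^\top}{2h}\Big),\qquad
S_t\gets\frac1n\sum_{i\in J}y_iy_i^\top+LW_tL^\top
\]
If $S_t$ is not positive definite, reset $S_t\gets\id$\;
}
\KwRet{$S_T$}
\end{algorithm}

\begin{thm}\label{thm:contract}
Let $\rho>0$ and $n\geq9Bh\sqrt{(T+\theta^{-2})/\rho}$, with $T$ and $h$ as in Algorithm~\ref{alg:contract}. Then $\Contract_{\theta,\beta,K,B}$ is $\rho$-zCDP. If moreover
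\begin{equation}\label{eq:good}
K^{-1}\id\preceq M\preceq K\id\qquad\text{and}\qquad y_i^\top M^{-1}y_i\leq B\ \text{ for all } i,
\end{equation}
then $M\preceq S_T\preceq(1+\theta)M$ with probability at least $1-\beta$.
\end{thm}

\begin{proof}
We begin with privacy. Fix $S_{t-1}$ and put $z_i=L^{-1}y_i$, so that $i\in J$ exactly when $\|z_i\|^2\leq B$. Changing one point changes $f=\frac1n\sum_{i\in J}z_iz_i^\top$ by at most $2B/n$ in Frobenius norm. We can compute $S_t$ from $f+\frac{\eta_t}{2h}G_t$ by symmetrizing, adding $\frac{\eta_t}{2}\id$, multiplying by $L$ and $L^\top$, and resetting if needed. By Lemma~\ref{lem:dp}, the algorithm is therefore zCDP with parameter
\[
\sum_{t=1}^T\frac{8B^2h^2}{n^2\eta_t^2}=\frac{8B^2h^2}{n^2}\Big(4(T-1)+\frac{9}{\theta^2}\Big)\leq\rho .
\]

We turn to accuracy. By Fact~\ref{fact:sv} and a union bound, with probability at least $1-\beta$ we have $\|G_t\|\leq h$ for all $t$, and hence $0\preceq W_t\preceq\eta_t\id$. Suppose that $S_{t-1}\succeq M$, as is the case for $t=1$. Then $y_i^\top S_{t-1}^{-1}y_i\leq y_i^\top M^{-1}y_i\leq B$ for all $i$, so no point is discarded and $S_t=M+LW_tL^\top$. This matrix is positive definite, so it is not reset, and
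\begin{equation}\label{eq:rec}
M\preceq S_t\preceq M+\eta_tS_{t-1}.
\end{equation}
By induction, \eqref{eq:rec} holds in every round. Unrolling the first $T-1$ rounds gives
\[
S_{T-1}\preceq2M+2^{-(T-1)}K\id\preceq2M+K^{-1}\id\preceq3M,
\]
and the last round gives $M\preceq S_T\preceq M+\frac\theta3\cdot3M$.
\end{proof}

\section{Private Parameter Estimation for Gaussians}\label{sec:gauss}

We now apply Theorem~\ref{thm:contract} to Gaussian samples with a $1$ appended.

\subsection{Regularity of the Lifted Samples}

\begin{lem}\label{lem:regular}
Let $g_1,\dots,g_n\sim\cN(0,\id)$ be independent vectors in $\R^d$. Put $w_i=(g_i,1)\in\R^{d+1}$ and $Q=\frac1n\sum_iw_iw_i^\top$, and let
\begin{equation}\label{eq:r}
r=\sqrt d+1+\sqrt{2\log(2(n+2)/\beta)} .
\end{equation}
If $n\geq r^2$, then with probability at least $1-\beta$ we have $\max_i\|w_i\|^2\leq2r^2$ and $\|Q-\id\|\leq4r/\sqrt n$.
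\end{lem}

\begin{proof}
Let $G$ be the $n\times d$ matrix with rows $g_i^\top$, let $\bar g=\frac1n\sum_ig_i$, and let $\xi=r/\sqrt n\leq1$. Apply Fact~\ref{fact:sv} to $G$, and to each of the $n+1$ standard Gaussian vectors $g_1,\dots,g_n,\sqrt n\,\bar g$. With probability at least $1-\beta$, the singular values of $G/\sqrt n$ lie in $[1-\xi,1+\xi]$, every $\|g_i\|\leq r$, and $\|\bar g\|\leq\xi$. Then $\|w_i\|^2\leq r^2+1\leq2r^2$, and
\[
\|Q-\id\|=\left\|\begin{pmatrix}\frac1nG^\top G-\id&\bar g\\ \bar g^\top&0\end{pmatrix}\right\|\leq(2\xi+\xi^2)+\xi\leq4\xi. \qedhere
\]
\end{proof}

\subsection{An Algorithm for Gaussians with a Moderate Mean}

Algorithm~\ref{alg:lift} already achieves the bound we want, apart from its dependence on $R$.

\begin{algorithm}[ht]
\caption{Lifted Gaussian Estimator $\Lift_{\gamma,\beta,R,\kappa}(X)$}\label{alg:lift}
\KwIn{Samples $X_1,\dots,X_n\in\R^d$. Parameters $\gamma\in(0,1]$, $\beta\in(0,1)$, $R\geq1$, $\kappa\geq2$.}
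\KwOut{A vector $\wh\mu$ and a positive definite matrix $\wh\Sigma$.}\medskip
Let $\theta\gets\gamma/6$, \ $K\gets2(\sqrt\kappa+R)^2$, \ and $B\gets4r^2$, with $r$ as in \eqref{eq:r}\;
Let $y_i\gets(X_i,1)$ for each $i$, and $S\gets\Contract_{\theta,\beta,K,B}(y_1,\dots,y_n)$\;
Write $S=\begin{pmatrix}P&b\\ b^\top&c\end{pmatrix}$, where $c$ is a scalar\;
\KwRet{$\wh\mu=b/c$ and $\wh\Sigma=P-bb^\top/c$}
\end{algorithm}

\begin{thm}\label{thm:lift}
For every $\rho>0$ there is an
\[
n_0=\tilde O\left(\frac{d}{\gamma^2}+\frac{d^{3/2}}{\gamma\sqrt\rho}+\frac{d^{3/2}\log^{1/2}(\kappa R)}{\sqrt\rho}\right)
\]
such that $\Lift_{\gamma,\beta,R,\kappa}$ is $\rho$-zCDP whenever $n\geq n_0$. If moreover the samples are i.i.d.\ from $\cN(\mu,\Sigma)$ with $\|\mu\|\leq R$ and $\id\preceq\Sigma\preceq\kappa\id$, then its output is $\gamma$-accurate with probability at least $1-2\beta$.
\end{thm}

\begin{proof}
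Let $a=16\theta^{-2}+36h\sqrt{(T+\theta^{-2})/\rho}$, where $T=O(\log(\kappa R))$ and $h=\tilde O(\sqrt d)$ are the values used by \Contract. Since $r^2=O(d+\log(n/\beta))$, there is an $n_0=O(a(d+\log(a/\beta)))$ such that $n\geq ar^2$ for all $n\geq n_0$, and this $n_0$ has the stated size. The inequality $n\geq ar^2$ gives $4r/\sqrt n\leq\theta$, and also the bound on $n$ in Theorem~\ref{thm:contract}. Privacy follows from that theorem by post-processing.

For accuracy, write $X_i=\mu+\Sigma^{1/2}g_i$ with $g_i\sim\cN(0,\id)$. In the notation of Lemma~\ref{lem:regular}, we have $y_i=Fw_i$ and $M=FQF^\top$, where
\[
F=\begin{pmatrix}\Sigma^{1/2}&\mu\\0&1\end{pmatrix}\qquad\text{and}\qquad
F^{-1}=\begin{pmatrix}\Sigma^{-1/2}&-\Sigma^{-1/2}\mu\\0&1\end{pmatrix}
\]
both have norm at most $\sqrt\kappa+R$. Fix samples for which the conclusion of Lemma~\ref{lem:regular} holds. Then $\|Q-\id\|\leq\theta\leq\frac12$, so $K^{-1}\id\preceq M\preceq K\id$ and $y_i^\top M^{-1}y_i=w_i^\top Q^{-1}w_i\leq4r^2=B$. This is \eqref{eq:good}, so except with probability $\beta$ we have $M\preceq S\preceq(1+\theta)M$. Equivalently, $Q\preceq F^{-1}SF^{-\top}\preceq(1+\theta)Q$, and therefore
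\begin{equation}\label{eq:close}
\|F^{-1}SF^{-\top}-\id\|\leq(1+\theta)^2-1\leq\gamma/2 .
\end{equation}

It remains to read off the parameters. By the definition of the output, and with $u,V$ as in \eqref{eq:uV},
\[
S=\begin{pmatrix}\wh\Sigma&0\\0&0\end{pmatrix}+c\begin{pmatrix}\wh\mu\\1\end{pmatrix}\begin{pmatrix}\wh\mu\\1\end{pmatrix}^{\!\top},
\qquad\text{so}\qquad
F^{-1}SF^{-\top}=\begin{pmatrix}V+c\,uu^\top&cu\\ cu^\top&c\end{pmatrix}.
\]
Apply \eqref{eq:close} to each block. The corner gives $c\geq\frac12$. The off-diagonal block gives $c\|u\|\leq\gamma/2$, so $\|u\|\leq\gamma$. The remaining block gives $\|V-\id\|\leq\gamma/2+c\|u\|^2\leq\gamma$.
\end{proof}

\subsection{An Algorithm for Gaussians with an Arbitrary Mean}

To improve the dependence on $R$, we first use \Lift\ in dimension one to recenter the data.

\begin{algorithm}[ht]
\caption{Private Gaussian Estimator $\LiftTwice_{\gamma,\beta,R,\kappa}(X)$}\label{alg:twice}
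\KwIn{Samples $X_1,\dots,X_{2n}\in\R^d$. Parameters as in Algorithm~\ref{alg:lift}.}
\KwOut{A vector $\wh\mu$ and a positive definite matrix $\wh\Sigma$.}\medskip
\For{$j=1,\dots,d$}{
Let $m_j$ be the mean returned by $\Lift_{1,\,\beta/(4d),\,R,\,\kappa}(X_{1,j},\dots,X_{n,j})$\;
}
Let $(\wt\mu,\wh\Sigma)\gets\Lift_{\gamma,\,\beta/4,\,\sqrt{d\kappa},\,\kappa}(X_{n+1}-m,\dots,X_{2n}-m)$\;
\KwRet{$\wh\mu=m+\wt\mu$ and $\wh\Sigma$}
\end{algorithm}

\begin{thm}\label{thm:twice}
For every $\rho>0$ there is an
\[
n=\tilde O\left(\frac{d}{\gamma^2}+\frac{d^{3/2}}{\gamma\sqrt\rho}+\frac{d^{3/2}\log^{1/2}\kappa+d^{1/2}\log^{1/2}R}{\sqrt\rho}\right)
\]
for which $\LiftTwice_{\gamma,\beta,R,\kappa}$ is $\rho$-zCDP. If moreover the samples are i.i.d.\ from $\cN(\mu,\Sigma)$ with $\|\mu\|\leq R$ and $\id\preceq\Sigma\preceq\kappa\id$, then its output is $\gamma$-accurate with probability at least $1-\beta$.
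\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:lift} with privacy parameter $\rho/(2d)$ to each univariate call, and with $\rho/2$ to the last call. The univariate calls need $\tilde O(1+\sqrt{d/\rho}\,\log^{1/2}(\kappa R))$ samples. The last call needs the bound of Theorem~\ref{thm:lift} with $\sqrt{d\kappa}$ in place of $R$. Both are within the stated bound, and we take $n$ to be the larger. Privacy follows by composition.

The $j$th coordinates of the samples are i.i.d.\ from $\cN(\mu_j,\Sigma_{jj})$, where $|\mu_j|\leq R$ and $1\leq\Sigma_{jj}\leq\kappa$. So, except with probability $\beta/2$, we have $|m_j-\mu_j|\leq\sqrt\kappa$ for all $j$, and hence $\|\mu-m\|\leq\sqrt{d\kappa}$. Conditioned on any such $m$, the inputs to the last call are i.i.d.\ from $\cN(\mu-m,\Sigma)$. Except with probability $\beta/2$, that call is $\gamma$-accurate, and adding $m$ back does not change the error.
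\end{proof}

Taking $\gamma=\frac12$ and $A=\sqrt{3/2}\;\wh\Sigma^{-1/2}$ gives a symmetric matrix with $\id\preceq A\Sigma A\preceq3\id$. Thus the private preconditioner of~\cite[Theorem 1.2]{KLSU19} is a by-product of the proof.

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:twice} with $\gamma=\alpha/(2\sqrt d)$ and $\rho=\eps^2/8$. This gives the stated number of samples and $\frac{\eps^2}{2}$-zCDP, and Lemma~\ref{lem:tv} bounds the total variation distance by $\alpha$. A round of \Contract\ takes $O(nk^2+k^3)$ operations, so the running time is polynomial in $n$, $d$, $\log\kappa$, and $\log R$.

Finally, let $\eps\leq1$. If $\delta\leq\frac12$, then $\rho+2\sqrt{\rho\log(1/\delta)}\leq\eps\big(\frac18+\sqrt{\log(1/\delta)/2}\big)\leq\eps\sqrt{\log(1/\delta)}$, and Lemma~\ref{lem:dp}(3) applies. If $\delta>\frac12$, note that the outputs on neighbors have KL divergence at most $\rho$. By Pinsker's inequality they are within $\eps/4<\delta$ in total variation distance, so the algorithm is $(0,\delta)$-DP.
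\end{proof}

\end{document}
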